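\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,paralist}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\newtheorem*{cnv}{Convention}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\abs}[1]{{\left\vert#1\right\vert}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\IH}{IH}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\mult}{mult}
\numberwithin{equation}{section}

\title[Growth of Euler characteristics]{Graph hypersurfaces with large Euler characteristic\\ and the number of master integrals}
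\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05C31; Secondary 14M12, 14N15, 55N33, 81Q30}
\keywords{Configuration, Kirchhoff, Symanzik, Euler characteristic, master integral, Schubert calculus, intersection cohomology}

\begin{document}

\begin{abstract}
We show that the largest absolute value of the Euler characteristic of a graph hypersurface complement, for graphs with at most $n$ edges, is $n^{n/2+o(n)}$.
The same rate governs the total Betti number and the number of master integrals of a Feynman graph with arbitrary masses and momenta.
It is reached already by graphs of maximum degree three.
The intersection cohomology of a graph hypersurface, on the other hand, has at most exponential size.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A connected graph $G$ with a set $E$ of $n$ edges has a \emph{Kirchhoff polynomial} $\psi_G=\sum_T\prod_{e\in T}x_e$, where $T$ runs through the spanning trees.
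It defines the \emph{graph hypersurface} $X_G\subseteq\PP^{n-1}$, the complement $Y_G$, and the open subset $Y_G^\circ\subseteq Y_G$ on which no coordinate vanishes.
These varieties underlie Feynman integrals (see \cite{BEK06}).
Belkale and Brosnan proved that they are, taken together, motivically as general as possible (see \cite{BB03}).
This leaves open how large their topology can be for a given number of edges.

The basic measure of size is the Euler characteristic.
Aluffi conjectured, in the dual setting of Symanzik polynomials, that $\abs{\chi(Y_G)}\le1$ (see \cite[Conj.~3.6]{BM13}).
Its toric counterpart $\abs{\chi(Y_G^\circ)}$ counts the \emph{master integrals} to which a family of Feynman integrals can be reduced (see \cite{LP13,BBKP19}).
The following is known about the size of these numbers:

\begin{asparaitem}
\item Denham, Pol, Schulze and Walther disproved Aluffi's Conjecture by showing that $\chi(Y_G)$ takes every integer value.
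In their examples it is at most quadratic in $n$ (see \cite[Thm.~2.11, \S8]{DPSW21}).
\item Sunrise graphs with generic masses have $2^n-1$ master integrals (see \cite[\S4]{BBKP19}).
We know of no earlier family with superexponential growth.
\item Kouchnirenko's theorem bounds the number of master integrals by the normalized volume of a Newton polytope (see \cite[\S3]{BBKP19}).
For matroid polytopes this volume can be as large as $n^{n+o(n)}$.
\end{asparaitem}

In this paper we determine the true order of growth.
It is the square root of the last bound:
\[
\max_{\abs E\le n}\abs{\chi(Y_G)}=n^{n/2+o(n)},\qquad\max_{\abs E\le n}\abs{\chi(Y^\circ_G)}=n^{n/2+o(n)}.
\]

\begin{cnv}
We work over $\CC$.
Graphs are connected, have at least two vertices, and may have multiple edges.
A graph is \emph{$2$-connected} if it has no loop and no cut-vertex.
A solution of a square system of equations is \emph{non-degenerate} if the Jacobian matrix is invertible there.
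\end{cnv}

For the upper bound we embed $(\PP^1)^E$ in a Grassmannian.
In a suitable affine chart, the critical point equations that compute the Euler characteristic become linear.
A degeneration to Schubert varieties then bounds the number of solutions by $2^n$ times the number of involutions of $E$.

The lower bound takes more work.
We construct sparse Laplacians with many points of corank about $\sqrt{2n}$, each of which produces a critical point.
Schubert calculus supplies such points for determinants with generic constant coefficients, but there are two obstacles.

The first is that generic constants cost too many edges.
We therefore proceed in stages, use the same constant matrices many times, and let these uses share their edges by means of fast matrix multiplication.
In the end only $o(n)$ edges carry constants.
The second is that a Kirchhoff polynomial has no constants.
We restore them by doubling a part of the graph and passing to the fixed locus of the resulting symmetry.

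\smallskip

The paper \cite{DPSW21} closes by asking for an invariant that better reflects what is special about graph hypersurfaces, and whether the intersection homology Euler characteristic takes infinitely many values.
We show that $\IH^*(X_G)$ has at most exponential dimension, although $H^*(X_G)$ can be of size $n^{n/2+o(n)}$.
A theorem of Proudfoot, Wakefield and Young implies that exponential growth does occur.

\smallskip

Our results are stated in \S\ref{s:sum}.
In \S\ref{s:crit} we relate Euler characteristics to points of large corank.
The upper bounds are proved in \S\ref{s:up}.
In \S\ref{s:rect} and \S\ref{s:patch} we prepare the building blocks for the lower bound, which are assembled in \S\ref{s:low}.
Intersection cohomology is treated in \S\ref{s:ih}.

\section{Summary of results}\label{s:sum}

The upper bounds hold in the generality of configurations (see \cite{BEK06}).

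\begin{dfn}[Configurations]\label{d:conf}
A \emph{configuration} is a subspace $W\subseteq V:=\CC^E$ of dimension $r>0$.
Let the rows of the matrix $P$ be a basis of $W$, and view $x\in V$ as a diagonal matrix.
Set
\[
\psi_W:=\det(PxP^t),\qquad\Gamma:=P^t(PxP^t)^{-1}P.
\]
The varieties $X_W$, $Y_W$ and $Y_W^\circ$ are defined by $\psi_W$ as before.
If $W=W_G$ is the row space of the incidence matrix of $G$, then $\psi_W$ is, up to a scalar, $\psi_G$.
This is the determinant of the quadratic form
\[
Q_G:=\sum_{e=\{i,j\}\in E}x_e(\xi_i-\xi_j)^2
\]
after setting $\xi=0$ at one \emph{root} vertex.
The Symanzik polynomial of $G$ is $\psi_{W_G^\perp}$.
\end{dfn}

\begin{ntn}
For a Laurent polynomial $f\ne0$ in $m$ variables, set
\[
\nu(f):=\abs{\chi\big((\CC^*)^m\setminus V(f)\big)}.
\]
For homogeneous $f$ we write $\bar\nu(f)$ for the same number on the projective torus.
It is computed by fixing one variable at a non-zero value.
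We abbreviate $\nu(W):=\bar\nu(\psi_W)=\abs{\chi(Y_W^\circ)}$ and $\nu(G):=\nu(W_G)$.
The sum of the Betti numbers is denoted by $b(-)$.
\end{ntn}

\begin{dfn}[Master integrals]\label{d:mi}
Equip the edges of $G$ with masses $m_e$, and route external momenta through them, with Gram matrix $S\in\Mat_{n\times n}$.
In the inverse Schwinger parameters $x_e$, the quotient of the second by the first Symanzik polynomial is
\[
\phi:=\sum_{e\in E}m_e^2/x_e+\tr(S\Gamma).
\]
The \emph{number of master integrals} is the dimension of the space spanned by the integer shifts of the Feynman integral, with one generic exponent for each edge.
By the main theorem of \cite{BBKP19} it equals $\nu(\psi_G\cdot(1+\phi))$.
\end{dfn}

Let $f^\lambda$ be the number of standard tableaux of shape $\lambda$.
Then $\iota_n:=\sum_{\lambda\vdash n}f^\lambda$ is the number of involutions of $n$ letters.
Since $\sum(f^\lambda)^2=n!$ and there are $e^{O(\sqrt n)}$ partitions,
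\[
\iota_n=\sqrt{n!}\cdot e^{O(\sqrt n)}.
\]

\begin{thm}\label{t:up}
Let $\abs E=n$.
\begin{enumerate}[(a)]
\item Every configuration satisfies $\abs{\chi(Y_W^\circ)}\le2^n\iota_n$.
\item Every configuration satisfies $\abs{\chi(Y_W)}\le b(Y_W)\le n\,4^n\iota_n$.
\item For any masses and momenta, a Feynman graph with $n$ internal edges has at most $12^n\iota_n$ master integrals.
\end{enumerate}
\end{thm}

Our main result is that the exponent $1/2$ cannot be improved.

\begin{thm}\label{t:low}
Let $d\in\{3,4\}$ and $\varepsilon>0$.
For all large $n$ there is a $2$-connected $d$-regular graph $G$ with at most $n$ edges such that
\[
\abs{\chi(Y_G^\circ)}\ge n^{(1/2-\varepsilon)n}.
\]
\end{thm}

\begin{cor}\label{c:main}
On graphs with at most $n$ edges, each of $\abs{\chi(Y_G)}$, $\abs{\chi(Y_G^\circ)}$ and $b(Y_G)$ has maximum $n^{n/2+o(n)}$.
The same holds for Symanzik polynomials.
\end{cor}

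\begin{proof}
For $W$ without loops, $\chi(Y_W^\circ)$ is a signed sum of at most $2^n$ numbers $\chi(Y_{W\vert_F})$, where $F\subseteq E$ (see \cite[Prop.~7.5.(c)]{DPSW21}).
So the graph $G$ of Theorem~\ref{t:low} has a subgraph $G'$ with $\abs{\chi(Y_{G'})}\ge\nu(G)/2^n$.
The Cremona transformation gives $\nu(W_G^\perp)=\nu(W_G)$, so the argument also applies to $W_G^\perp$, with contractions in place of subgraphs.
Theorem~\ref{t:up} provides the upper bounds.
\end{proof}

\begin{cor}\label{c:mi}
The largest number of master integrals of a two-point graph with $d$-valent vertices and loop number at most $L$ is
\[
L^{3L/2+o(L)}\quad\text{for }d=3,\qquad L^{L+o(L)}\quad\text{for }d=4.
\]
This holds both with arbitrary masses and without masses.
\end{cor}

\begin{proof}
Such a graph with loop number $L$ has $dL/(d-2)+O(1)$ internal edges, and Theorem~\ref{t:up}.(c) applies.
Conversely, cut an edge $e$ of the graph $G$ of Theorem~\ref{t:low} into two legs.
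Without masses and with unit momentum, $\phi=\psi_{G/e}/\psi_{G\setminus e}$.
Then $\psi_{G\setminus e}\cdot(1+\phi)=\psi_G\vert_{x_e=1}$, so there are $\nu(G)$ master integrals.
\end{proof}

Since $Y_G$ is smooth, we read the question on intersection homology as one about $X_G$.
Write $I\chi$ for the intersection homology Euler characteristic.

\begin{thm}\label{t:ih}
Uniformly in $W\subseteq\CC^E$ with $\abs E=n$, we have
\[
\dim\IH^*(X_W)\le81^{n+o(n)}.
\]
The cycle graph $C_n$ satisfies $I\chi(X_{C_n})\ge2^{n-o(n)}$.
In particular, both $I\chi(X_G)$ and $\abs E-I\chi(X_G)$ take infinitely many values.
\end{thm}

\section{Critical points and frozen edges}\label{s:crit}

For a Laurent polynomial $f\ne0$, consider the map
\[
\tau_f:=(x_i\partial_i\log f)_i\colon(\CC^*)^m\setminus V(f)\to\CC^m.
\]
For homogeneous $f$ we also view it as a map from the projective torus to the hyperplane $\sum a_i=\deg f$.
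We use the following result (see \cite{FK00} and \cite[Thm.~1]{Huh13}).
Its second part follows from the case of general exponents, because non-degenerate solutions survive perturbation.

\begin{thm}[Franecki--Kapranov, Huh]\label{t:huh}
For general $a$, the equation $\tau_f=a$ has exactly $\nu(f)$ solutions, all non-degenerate.
If $f=f_1f_2$, then for any $u_1,u_2,a$ the equation $u_1\tau_{f_1}+u_2\tau_{f_2}=a$ has at most $\nu(f)$ non-degenerate solutions off $V(f)$.\qed
\end{thm}

For dimension reasons, a general fiber of $\tau_f$ avoids any given proper closed subset.
In particular, $\nu(f_1f_2)\ge\nu(f_1)$.

\begin{lem}\label{l:minor}\
\begin{enumerate}[(a)]
\item If $e$ is neither a loop nor a bridge, then $\nu(G)\ge\max\{\nu(G\setminus e),\nu(G/e)\}$.
\item If $G$ is $2$-connected, then $\tau_{\psi_G}$ is \'etale at $(1:\dots:1)$.
\end{enumerate}
\end{lem}

\begin{proof}\
\begin{asparaenum}[(a)]
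\item We have $\psi_G=\psi_{G\setminus e}+x_e\psi_{G/e}$.
Project $Y_G^\circ$ by forgetting $x_e$.
The fibers have Euler characteristic $-1$ where $\psi_{G\setminus e}\psi_{G/e}\ne0$, and $0$ elsewhere.
Hence $\nu(G)=\bar\nu(\psi_{G\setminus e}\psi_{G/e})$.
\item In logarithmic coordinates, the derivative is the covariance matrix of the indicator vector of a random spanning tree.
As the matroid is connected, these vectors span an affine hyperplane.
So the kernel consists of the scaling direction only.\qedhere
\end{asparaenum}
\end{proof}

The next result lets us assign constants to a few edges.
Let $\emptyset\ne F\subsetneq E$.
Form a graph $G^+$ by subdividing each edge of $F$ and joining the set $U$ of new vertices by a path.
Form $G^F$ from $G^+$ by duplicating $U$ together with all edges incident to it.
Then $G^F$ has at most $n+5\abs F$ edges, and it is $2$-connected if $G$ is.

\begin{prp}[Freezing edges]\label{p:freeze}
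If $G$ is $2$-connected, then for any $y\in(\CC^*)^F$,
\[
\nu(G^F)\ge\nu(\psi_G\vert_{x_F=y}).
\]
\end{prp}

\begin{proof}
Denote the right hand side by $D$.
Write $f(x,z):=\psi_{G^+}$, where $x$ belongs to $E\setminus F$ and $z$ to the edges incident to $U$.
Let $g(z)$ be the Kirchhoff polynomial of the graph formed by the latter edges after identifying all vertices outside $U$.
This graph is $2$-connected.

We first show that $\bar\nu(fg)\ge D$.
Let $z_0$ assign $2y_e$ to both halves of each $e\in F$, and $0$ to the path.
Dehomogenize by fixing one non-zero coordinate of $z_0$.
The polynomial $f(x,z_0)$ is a non-zero multiple of $\psi_G\vert_{x_F=y}$.
So for general $a$, the equation $\tau_f^x(x,z_0)=a$ on the $x$-components has $D$ non-degenerate solutions.
These persist at a general point $z_1$ near $z_0$.
By Lemma~\ref{l:minor}.(b), $\tau_g$ is \'etale at $z_1$.
Thus the system
\[
\tau_f^x(x,z)=a,\qquad\epsilon\,\tau_f^z(x,z)+\tau_g(z)=\tau_g(z_1)
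\]
has at least $D$ non-degenerate solutions for $\epsilon=0$, and hence for small $\epsilon\ne0$.
It then prescribes the value of $\tau_f+\epsilon^{-1}\tau_g$, and Theorem~\ref{t:huh} yields the claim.

Now write the two copies of each vertex variable of $U$ as $\xi_+\pm\xi_-$.
If both copies of the edges have weights $z/2$, then $Q_{G^F}$ becomes block diagonal, and
\[
\psi_{G^F}(x,z/2,z/2)=\text{const}\cdot f(x,z)\,g(z).
\]
Let $Y'\subseteq Y^\circ_{G^F}$ be the irreducible locus of such symmetric points.
By symmetry and the chain rule, $\tau_{\psi_{G^F}}=(\tau_{fg}^x,\frac12\tau_{fg}^z,\frac12\tau_{fg}^z)$ on $Y'$.
Since $Y'$ contains $(1:\dots:1)$, Lemma~\ref{l:minor}.(b) shows that $\tau_{\psi_{G^F}}$ is \'etale along a dense open subset of $Y'$.
A general fiber of $\tau_{fg}$ therefore consists of $\bar\nu(fg)$ non-degenerate points in a single fiber of $\tau_{\psi_{G^F}}$.
So $\nu(G^F)\ge\bar\nu(fg)$.
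\end{proof}

\begin{dfn}[Reduction]\label{d:red}
A quadratic form $Q(\xi,\zeta)$ \emph{reduces} to $R(\xi)$ if $Q(0,-)$ is non-degenerate and $R(\xi)$ is the critical value of $Q(\xi,-)$.
On matrices this is the Schur complement.
We call the variables $\xi$ \emph{terminals}.
\end{dfn}

Fix a root and $c$ further vertices of $G$ as terminals.
Let $\Sigma(x)$ be the symmetric $c\times c$ matrix to which $Q_G$ reduces, on the open set $\Omega\subseteq(\CC^*)^E$ where it does.

\begin{prp}[Points of large corank]\label{p:corank}
Let $G$ be $2$-connected and $t:=n-\binom{c+1}2>0$.
Let $p_1,\dots,p_t$ be polynomials of degree at most $n$ in each variable.
If the system $\Sigma=0$, $p_1=\dots=p_t=0$ has at least $D$ non-degenerate solutions in $\Omega$, then there is an $F\subseteq E$ with
\[
\abs F=t,\qquad\nu(G^F)\ge D/n^{2t}.
\]
\end{prp}

\begin{proof}
The locus $Z\subseteq\Omega$ where $\Sigma=0$ and $d\Sigma$ is surjective is smooth of dimension $t$.
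Take its closure in $(\PP^1)^E$, with hyperplane classes $h_e$.
Perturbing the $p_i$ to general sections of $\mathcal O(n,\dots,n)$ gives
\[
D\le\Big(n\sum_eh_e\Big)^t\cdot[\overline Z]\le n^{2t}\max_{\abs F=t}\prod_{e\in F}h_e\cdot[\overline Z].
\]
Choose $F$ attaining the maximum, and a general $y\in(\CC^*)^F$.
By generic smoothness, $\Sigma\vert_{x_F=y}$ has at least $D/n^{2t}$ non-degenerate zeros in $\Omega$.

Near such a zero, the entries of $\Sigma$ are coordinates on the slice $x_F=y$, and $f:=\psi_G\vert_{x_F=y}$ equals $u\cdot\det\Sigma$ for a unit $u$.
Using the trace pairing, represent the forms $\sum_{e\notin F}a_e\,d\log x_e$ and $d\log u$ by symmetric matrices $K(\Sigma)$ and $K'(\Sigma)$.
The map $a\mapsto K(0)$ is a linear isomorphism.
So for general $a$, the matrix $K(0)$ is invertible at each of the zeros.
With $\Sigma=\epsilon\Sigma'$, the equation $\tau_f=a/\epsilon$ reads
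\[
(\Sigma')^{-1}=K(\epsilon\Sigma')-\epsilon K'(\epsilon\Sigma').
\]
For $\epsilon=0$ it has the non-degenerate solution $\Sigma'=K(0)^{-1}$, which persists for small $\epsilon$.
Thus $\tau_f=a/\epsilon$ has a non-degenerate solution near each zero.
Theorem~\ref{t:huh} and Proposition~\ref{p:freeze} complete the proof.
\end{proof}

\section{Grassmannians and involutions}\label{s:up}

In this section we prove Theorem~\ref{t:up}.
Denote by $\Omega_\lambda$ the Schubert variety of dimension $\abs\lambda$ in a Grassmannian, indexed so that $\int_{\Omega_\lambda}s_\mu(\mathcal Q)=\delta_{\lambda,\mu}$.
Here $s_\mu(\mathcal Q)$ is the Schur polynomial in the Chern roots of the quotient bundle.
Let $o$ be the point $\Omega_\emptyset$.

If $\lambda=(\alpha\mid\beta)$ in Frobenius notation, then $\mult_o\Omega_\lambda=\det\binom{\alpha_i+\beta_j}{\alpha_i}$ (see \cite[Thm.~5.4]{LW90}).
This determinant counts families of disjoint north-east lattice paths of lengths $\alpha_i+\beta_i$ (see \cite[\S3]{Kra01}).
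Hence
\begin{equation}\label{e:mult}
\mult_o\Omega_\lambda\le2^{\abs\lambda}.
\end{equation}

\begin{lem}[Affine degree]\label{l:deg}
Let $\overline Z$ be a subvariety of a Grassmannian with class $\sum_{\lambda\vdash n}c_\lambda[\Omega_\lambda]$.
Let $U$ be the affine space of complements of a fixed subspace.
Then $\overline Z\cap U$ has degree at most $2^n\sum c_\lambda$ in $U$.
\end{lem}

\begin{proof}
Denote this degree by $\delta$.
Choose the Borel subgroup so that $o\in U$, and take $o$ as the origin of $U$.
Scaling of $U$ extends to the Grassmannian.
The limit of $\epsilon\cdot\overline Z$ for $\epsilon\to0$ is an effective cycle $Z_0$, whose restriction to $U$ is a cone of degree $\delta$.
So $\mult_oZ_0=\delta$.

The closure of the Borel orbit of $Z_0$ in the Chow variety contains a fixed point.
The components of a fixed cycle are Schubert varieties, so this cycle is $\sum c_\lambda\Omega_\lambda$.
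Multiplicity is upper semicontinuous in families of effective cycles.
Thus $\delta\le\sum c_\lambda\mult_o\Omega_\lambda$, and \eqref{e:mult} applies.
\end{proof}

For $x\in V$, let $\Lambda_x:=\{(v,xv)\mid v\in V\}\subseteq V\oplus V$.
This is a complement of $W\oplus W^\perp$ if and only if $\psi_W(x)\ne0$.
Since $\Gamma W^\perp=0$ and $\Gamma xw=w$ for $w\in W$, the projector onto $\Lambda_x$ along $W\oplus W^\perp$ is
\begin{equation}\label{e:pi}
\Pi(x)=\begin{pmatrix}1-\Gamma x&\Gamma\\x-x\Gamma x&x\Gamma\end{pmatrix}.
\end{equation}

\begin{prp}\label{p:deg}
The map $\Pi$ is an embedding of $V\setminus V(\psi_W)$.
The closure $Z$ of its image has degree at most $2^n\iota_n$, and the closure $Z'$ of its graph has degree at most $4^n\iota_n$.
\end{prp}

\begin{proof}
The map $x\mapsto\Lambda_x$ extends to the embedding $(\PP^1)^E\to\Gr(n,V\oplus V)$ given by direct sums of lines.
The Chern roots of $\mathcal Q$ pull back to the classes $h_e$, and the coefficient of $\prod h_e$ in $s_\lambda(h)$ is $f^\lambda$.
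So the image has class $\sum f^\lambda[\Omega_\lambda]$.
Passing to projectors identifies the chart of complements of $W\oplus W^\perp$ with an affine-linear space of matrices.
Lemma~\ref{l:deg} now bounds $\deg Z$.

For a general $\zeta\in V\oplus V$, write $\Pi\zeta=(v,v')$.
Then $Z'$ is a component of the subset of $V\times Z$ cut out by the $n$ quadrics $x_ev_e=v'_e$.
B\'ezout's inequality gives $\deg Z'\le2^n\deg Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:up}]
Equations of degree at most $\delta$ have at most $\delta^n\deg Z$ isolated solutions on $Z$, and similarly on $Z'$.
Note that $\partial_e\log\psi_W=\Gamma_{ee}$.
\begin{asparaenum}[(a)]

\item By \eqref{e:pi}, the equations $\tau_{\psi_W}=a$ are the linear equations $(x\Gamma)_{ee}=a_e$ on $Z$.
One general affine-linear equation in $\Gamma$ fixes the scaling of each solution.
Now apply Theorem~\ref{t:huh}.

\item Let $V_1\subseteq\dots\subseteq V_n=V$ be a general flag.
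By \cite[Thm.~1]{DP03}, $Y_W$ has the homotopy type of a cell complex whose $(i-1)$-cells are counted by the degree of the gradient map of $\psi_W\vert_{V_i}$.
This degree is the number of $x\in V_i$ at which $d\log\psi_W\vert_{V_i}$ takes a given general value.
These are linear conditions on $Z'$.

\item For general $a$, the solutions of $\tau_{\psi_G(1+\phi)}=a$ avoid $V(\psi_G)$.
They satisfy
\begin{equation}\label{e:lp}
(x\Gamma)_{ee}-\kappa\cdot\big(m_e^2/x_e+(x\Gamma S\Gamma)_{ee}\big)=a_e,\qquad e\in E,
\end{equation}
where $\kappa=1/(1+\phi)$.
The sum of these equations is $r-\kappa\phi=\sum a_e$, so $\kappa$ equals the constant $1-r+\sum a_e$.
Conversely, \eqref{e:lp} with this constant implies $\kappa(1+\phi)=1$.
The solutions thus remain isolated if we treat $\kappa$ as a constant.
After multiplication by $x_e$, the equations have degree at most $3$ on $Z'$.\qedhere
\end{asparaenum}
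\end{proof}

\section{Rectangles and Schur complements}\label{s:rect}

Our aim here is to combine many small variable matrices into one large matrix by a map of high degree, adding only few variables.
Throughout this section, $a,b,m,A,B$ are positive integers, $N:=mab$, and $0<z\le1/4$, subject to
\begin{equation}\label{e:hyp}
a\le b\le A/2,\qquad z^2N\ge8A^2\log(N+1),\qquad B\ge(1+2z)N/A.
\end{equation}
In particular, $A^2\le N$ and $A\le B$.
For Schur functions we refer to \cite[Ch.~I]{Mac95}.
The following concentration estimate is in the spirit of \cite{KW01}.

\begin{lem}\label{l:lr}
Let $\mu:=(b^a)$ and write $s_\mu^m=\sum c_\lambda s_\lambda$.
Then $c_\lambda\ge(A/(16b))^N$ for some $\lambda\subseteq(B^A)$.
\end{lem}

\begin{proof}
On partitions $\lambda\vdash N$ with at most $A$ rows, consider the probability distribution $c_\lambda s_\lambda(1^A)/s_\mu(1^A)^m$.
The expected value of
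\[
\sigma_\lambda:=s_\lambda(1+z,1^{A-1})/s_\lambda(1^A)
\]
is $\sigma_\mu^m$.
By the branching rule, the coefficient of $(1+z)^j$ in $s_\mu(1+z,1^{A-1})$ is $s_{(b^{a-1},b-j)}(1^{A-1})$.
By Weyl's formula, this is proportional to $\binom{j+a-1}j\binom{b-j+A-a-1}{b-j}$.
Expanding in $z$ and using Vandermonde's identity, we find
\[
\sigma_\mu=\sum_i\binom{a+i-1}i\frac{b(b-1)\cdots(b-i+1)}{A(A+1)\cdots(A+i-1)}z^i\le\Big(1-\frac{zb}A\Big)^{-a}\le e^{(z+z^2)ab/A}.
\]
On the other hand, keeping one term of the branching rule gives
\[
\sigma_\lambda\ge(1+z)^{\lambda_1}\frac{s_{(\lambda_2,\lambda_3,\dots)}(1^{A-1})}{s_\lambda(1^A)}=(1+z)^{\lambda_1}\prod_{i=2}^A\frac{i-1}{\lambda_1-\lambda_i+i-1}\ge\frac{(1+z)^{\lambda_1}}{(N+1)^A}.
\]
We have $z+z^2-(1+2z)\log(1+z)\le-z^2/2+z^3\le-z^2/4$.
By Markov's inequality and \eqref{e:hyp}, the probability that $\lambda_1>B$ is therefore at most
\[
(N+1)^Ae^{-z^2N/(4A)}\le1/2.
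\]
This means that $\sum_{\lambda\subseteq(B^A)}c_\lambda s_\lambda(1^A)\ge\frac12s_\mu(1^A)^m$.
The claim follows from the hook-content formula and Cauchy's identity, which give
\[
s_\mu(1^A)\ge\Big(\frac A{4b}\Big)^{ab},\qquad\sum_{\lambda\vdash N}s_\lambda(1^A)\le\sum_{\lambda\vdash N}s_\lambda(1^A)^2=\binom{A^2+N-1}N\le\frac{4^N}2.\qedhere
\]
\end{proof}

\begin{prp}[Maps of high degree]\label{p:amp}
There are a coordinate subspace $\mathcal F\subseteq\Mat_{A\times B}$ of dimension $AB-N$, and constant matrices $\alpha,\beta,\gamma$ with at most $B+mb$ rows and columns, with the following property.
The matrix
\[
\alpha+\beta\diag(X_0,\dots,X_m)\gamma,\qquad X_0\in\mathcal F,\quad X_1,\dots,X_m\in\Mat_{a\times b},
\]
has size $(A+mb)\times(B+mb)$, its lower right $mb\times mb$ block is generically invertible, and the Schur complement of this block is a dominant map
\[
\Phi\colon\mathcal F\times\Mat_{a\times b}^m\dashrightarrow\Mat_{A\times B}
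\]
of degree at least $(A/(16b))^N$.
\end{prp}

\begin{proof}
Take $\lambda$ from Lemma~\ref{l:lr}, and let $\lambda^\vee$ be its complement in $(B^A)$.
Let $\mathcal F$ consist of the matrices supported on the diagram of $\lambda^\vee$.
Taking graphs identifies the source of $\Phi$ with the open cell of the $AB$-dimensional variety
\[
Z:=\Omega_{\lambda^\vee}\times\Gr(b,a+b)^m\subseteq\Gr(B,A+B)\times\Gr(b,a+b)^m.
\]
The sum $\mathcal S$ of the tautological subbundles has rank $B+mb$.
Restrict to $\mathcal S$ a general linear map from the ambient vector space to $\CC^{A+mb}$, and consider the scheme where the rank is at most $mb$.
By Kleiman's transversality theorem it is finite and reduced, lies in the open cell, and the rank on it is exactly $mb$.
By the Thom--Porteous formula (see \cite[Thm.~14.4]{Ful98}), the number of its points is
\[
\int_Zs_{(B^A)}(\mathcal Q_0\oplus\dots\oplus\mathcal Q_m)=\big\langle s_{(B^A)},s_{\lambda^\vee}s_\mu^m\big\rangle=c_\lambda.
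\]
On the open cell and in general constant bases, the bundle map has a matrix of the stated form, with lower right block invertible at all these points.
The entries of $\Phi$ are then local equations of the degeneracy scheme.
So $\Phi$ has $c_\lambda$ non-degenerate zeros.
\end{proof}

The constants $\alpha,\beta,\gamma$ have many more entries than there are variables.
We will compensate for this by a well-known consequence of fast matrix multiplication.
A \emph{linear circuit} is a sequence of steps, each forming a linear combination of two inputs or earlier results.

\begin{lem}[Repeated matrices]\label{l:fmm}
Let $C$ have at most $s$ rows and $s'$ columns, and let $s,s',M\ge k$.
Then $C$ can be applied to $M$ vectors by a linear circuit with $O(Mss'k^{-0.6})$ steps.
\end{lem}

\begin{proof}
The task is a matrix product, which splits into $O(Mss'/k^3)$ products of $k\times k$ blocks.
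Each has a bilinear algorithm with $O(k^{2.4})$ operations (see \cite{CW90} and \cite[Ch.~15]{BCS97}).
Once the first factor is fixed, this is a linear circuit.
\end{proof}

\section{Lattice patches}\label{s:patch}

Almost all edges of our graphs will lie in pieces of the hexagonal lattice if $d=3$, and of the square lattice if $d=4$.
A \emph{patch} $H$ is the subgraph induced by the vertices in a large disc.
Its vertices of degree less than $d$ are \emph{ports}, and the others are \emph{interior}.
A patch with $\ell$ edges has $p=O(\sqrt\ell)$ ports.
Near $x=\mathbf1:=(1,\dots,1)$, the form $Q_H$, taken without a root, reduces to a symmetric $p\times p$ matrix $R(x)$ on the ports.
The next proof follows the method of Curtis and Morrow (see \cite{CM90}).

\begin{lem}\label{l:patch}
The derivative of $R$ at $\mathbf1$ is injective.
\end{lem}

\begin{proof}
Let $h,h'$ be harmonic functions on the lattice.
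Evaluated on their restrictions to the ports, the derivative in direction $\dot x$ equals
\begin{equation}\label{e:dR}
\sum_{e=\{i,j\}}\dot x_e(h_i-h_j)(h'_i-h'_j).
\end{equation}
A \emph{zigzag} is a two-sided infinite path which turns left and right alternately.
The midpoints of its edges lie on a line, and each edge belongs to two zigzags with non-parallel lines.
Given a zigzag and a side of its line, set $h=0$ on the opposite side, and $h=\pm1$ alternately on the remaining vertices of the zigzag.
This extends to a harmonic function, row by row parallel to the line.
Indeed, harmonicity in one row either prescribes the values in the next, or is a two-term recurrence for them.

Suppose that $\dot x\ne0$.
Among the midpoints of edges in its support, let that of $e$ maximize a general linear functional.
The two lines through this midpoint bound a closed quadrant which contains no other midpoint from the support.
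Choose $h$ and $h'$ for the two half-planes defining this quadrant.
Then exactly one term of \eqref{e:dR} is non-zero, namely that of $e$.
\end{proof}

To fill a full matrix space with patches, we use the stationarity argument of Blomenhofer and Casarotti (see \cite[\S3]{BC23}).

\begin{lem}\label{l:span}
Let $T\subseteq\Mat_{a\times b}$ be a subspace of dimension $\ell>0$.
Then $\lfloor ab/\ell\rfloor+\ell$ general translates of $T$ under $\mathrm{GL}_a\times\mathrm{GL}_b$ span $\Mat_{a\times b}$.
\end{lem}

\begin{proof}
Let $S_j$ be a sum of $j$ general translates.
The numbers $\delta_j:=\dim(T\cap S_j)\le\ell$ increase weakly, and $\delta_j=0$ implies $(j+1)\ell\le ab$.
So $\delta_j=\delta_{j+1}>0$ for some $j<\lfloor ab/\ell\rfloor+\ell$.
Then $T':=T\cap S_j$ is unchanged if a general summand is added and another one removed.
Repeating this, we see that $T'$ lies in every general sum of $j$ translates.
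Such a sum therefore contains $gT'$ for all $g$ near the identity.
These spaces span the irreducible module $\Mat_{a\times b}$.
\end{proof}

\section{Regular graphs with many critical points}\label{s:low}

Reduction of quadratic forms is transitive, and commutes with adding forms that do not involve the eliminated variables.
Moreover,
\begin{equation}\label{e:sub}
Q(\xi)+\omega^t(C\eta-\xi)\quad\text{reduces to}\quad Q(C\eta)
\end{equation}
by eliminating $\xi$ and the new variables $\omega$.
By \emph{substituting} $\xi=C\eta$ we always mean passing to the form on the left.

\begin{proof}[Proof of Theorem~\ref{t:low}]
Fix an integer $J\ge3$.
All asymptotics refer to an integer $q\to\infty$.
Set $k:=q^{6J}$, $m:=q^{2J}$, $z:=q^{-1/3}$, and for $0\le j<J$,
\[
a_0:=k,\quad b_0:=qk,\qquad a_{j+1}:=q^Ja_j,\quad b_{j+1}:=\lceil(1+2z)q^Jb_j\rceil.
\]
Then
\begin{equation}\label{e:sizes}
qa_j\le b_j\sim qa_j,\qquad ma_jb_j\le a_{j+1}b_{j+1}\sim ma_jb_j.
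\end{equation}
For large $q$, \eqref{e:hyp} holds with $(a,b,A,B)=(a_j,b_j,a_{j+1},b_{j+1})$, since $z^2N\ge q^{1/3}A^2$ and $\log N=O(\log q)$.
Also $A/(16b)\ge q^{J-2}$.

We first construct forms $Q_0,\dots,Q_J$.
The form $Q_j$ has terminals $(u,v)\in\CC^{a_j}\oplus\CC^{b_j}$ and depends rationally on $a_jb_j$ \emph{parameters} $\theta$.
For general $\theta$ it reduces to
\begin{equation}\label{e:form}
u^t\Phi_j(\theta)v+(\text{a form in $v$ alone}),
\end{equation}
where $\Phi_j$ is a dominant rational map to $\Mat_{a_j\times b_j}$ with
\begin{equation}\label{e:degj}
\deg\Phi_j\ge q^{\,j(J-2)m^ja_0b_0}.
\end{equation}

\smallskip\noindent\emph{Step 1: the form $Q_0$.}
Take a patch $H$ with $\ell=\Theta(k)$ edges and $p=O(\sqrt k)$ ports.
Set $m_0:=\lfloor a_0b_0/\ell\rfloor+\ell=O(b_0)$.
By Lemmas~\ref{l:patch} and \ref{l:span}, there are $P_i\in\Mat_{p\times a_0}$ and $P'_i\in\Mat_{p\times b_0}$ such that
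\[
\Phi_0:=2\sum_{i=1}^{m_0}P_i^tR(x^{(i)})P'_i
\]
is a submersion at $\mathbf1$.
Choose $a_0b_0$ of the edge weights as parameters and set the others to $1$, in such a way that $\Phi_0$ remains dominant.
To define $Q_0$, sum $m_0$ disjoint copies of $Q_H$, substitute $P_iu+P'_iv$ for the ports of the $i$th copy, and add $u^tYu$ with
\begin{equation}\label{e:Y}
Y=-\sum_{i=1}^{m_0}P_i^tR(x^{(i)})P_i.
\end{equation}
The last term cancels the part quadratic in $u$, so \eqref{e:form} holds.

\smallskip\noindent\emph{Step 2: from $Q_j$ to $Q_{j+1}$.}
Take $\mathcal F,\alpha,\beta,\gamma,\Phi$ from Proposition~\ref{p:amp}.
Sum $m$ copies of $Q_j$, with independent parameters $\theta_i$ and terminals $(u_i,v_i)$.
Add $u_0^tX_0v_0$, where the entries of $X_0\in\mathcal F$ are new parameters.
Substitute
\[
(u_0,\dots,u_m)=\beta^t\tilde u,\qquad(v_0,\dots,v_m)=\gamma\tilde v,
\]
and add $\tilde u^t\alpha\tilde v$.
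The resulting form $Q_{j+1}$ reduces to
\[
\tilde u^t\big(\alpha+\beta\diag(X_0,\Phi_j(\theta_1),\dots,\Phi_j(\theta_m))\gamma\big)\tilde v+(\text{a form in }\tilde v).
\]
Split $\tilde u=(u,u')$ and $\tilde v=(v,v')$ with $u',v'\in\CC^{mb_j}$.
The block belonging to $(u',v')$ is block anti-triangular and generically invertible.
Criticality in $u'$ determines $v'$ as a linear function of $v$ alone.
Eliminating $u',v'$ thus gives \eqref{e:form} with $\Phi_{j+1}=\Phi\circ(\mathrm{id}\times\Phi_j^{\times m})$.
Degrees multiply, so
\[
\deg\Phi_{j+1}\ge q^{(J-2)ma_jb_j}(\deg\Phi_j)^m,
\]
and \eqref{e:degj} follows by induction using \eqref{e:sizes}.

\smallskip\noindent\emph{Step 3: a symmetric matrix.}
Set $c:=q^{3J}b_J$, and divide a $c\times c$ matrix into blocks of size $b_J\times b_J$.
In each block above the diagonal, place $\lfloor b_J/a_J\rfloor$ disjoint \emph{tiles} of size $a_J\times b_J$.
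The number $M$ of tiles satisfies
\begin{equation}\label{e:n0}
M\ge k,\qquad n_0:=Ma_Jb_J\sim\binom{c+1}2\sim\tfrac12q^{2(J^2+9J+1)}.
\end{equation}
Choose a general $X^*\in\Mat_{a_J\times b_J}$.
It has $\deg\Phi_J$ preimages.
At each of them $\Phi_J$ is \'etale, all parameters are non-zero, and all preceding reductions are valid.

Take $c$ terminals.
For each tile, attach a copy of $Q_J-u^tX^*v$, where $u$ and $v$ are the terminals indexing its rows and columns.
For each quadratic monomial in the terminals that does not belong to a tile, add that monomial with a new parameter as coefficient.
We obtain a form $Q$ with $\binom{c+1}2$ parameters, which reduces to a matrix $\Sigma$ on the terminals.

The second summand in \eqref{e:form} affects only the diagonal blocks.
So on the tiles, $\Sigma=0$ means $\Phi_J(\theta)=X^*$, and each remaining entry determines its own parameter.
Hence $\Sigma$ has $D:=(\deg\Phi_J)^M$ non-degenerate zeros.
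By \eqref{e:sizes} and \eqref{e:degj},
\begin{equation}\label{e:D}
\log D\ge(1-o(1))\,J(J-2)\,n_0\log q.
\end{equation}

\smallskip\noindent\emph{Step 4: making $Q$ sparse.}
The form $Q$ contains $Mm^{J-j}\sim n_0/(a_jb_j)$ copies of $Q_j$.
A contribution of $o(a_jb_j)$ for each copy thus amounts to $o(n_0)$ in total.
Since $m_0\ell\sim a_0b_0$, the patches have $(1+o(1))n_0$ edges.

Call a variable of $Q$ \emph{outer} if it is not an interior vertex of a patch.
Steps~1, 2 and 3 introduce $O(b_0\sqrt k)$, $O(mb_j)$ and $c$ outer variables respectively.
Outside the patches, they introduce
\[
O(a_0^2),\qquad a_{j+1}b_{j+1}-ma_jb_j,\qquad\binom{c+1}2-n_0
\]
terms with non-constant coefficient, all with distinct monomials.
Both totals are $o(n_0)$.

The remaining terms form a constant quadratic form $\xi^tC\xi$ in the outer variables.
Apart from $o(n_0)$ additions, computing $C\xi$ consists in applying a bounded number of matrices, each to at least $M\ge k$ vectors.
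These are the matrix with block rows $(P_i,P'_i)$, the matrices $\alpha,\beta^t,\gamma$ of each stage, and $X^*$.
By Lemma~\ref{l:fmm}, the number of steps needed, divided by $n_0$, is respectively
\[
O\Big(\frac{b_0^2k^{0.5-0.6}}{a_0b_0}\Big)=O(q^{1-0.6J}),\quad
O\Big(\frac{m^2b_j^2k^{-0.6}}{ma_jb_j}\Big)=O(q^{1-1.6J}),\quad O(k^{-0.6}).
\]
So $C\xi$ is computed by a linear circuit with $o(n_0)$ steps.
Introduce a new variable for the result of each step, including one variable $\eta_i$ for each output.
Replace $\xi^tC\xi$ by $\sum\xi_i\eta_i$, and impose each step by a substitution \eqref{e:sub}.
The new form reduces to $Q$.
It has $o(n_0)$ outer variables, and $o(n_0)$ terms outside the patches.

\smallskip\noindent\emph{Step 5: the graph.}
Let the vertices of $G$ be the variables of this form and a root.
Let $\mathcal M$ consist of the monomials occurring outside the patches, the squares of all outer variables, and the products of consecutive outer variables in some ordering.
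The edges of $G$ are those of the patches, and a pair of parallel \emph{extra} edges for each $\xi_i\xi_j\in\mathcal M$.
This pair joins $i$ to $j$ if $i\ne j$, and $i$ to the root otherwise.

The outer vertices and the root span a fan, and each interior vertex has two disjoint paths to ports.
So $G$ is $2$-connected.
It has $n\sim n_0$ edges, and $0<t:=n-\binom{c+1}2=o(n)$.

The extra edges contribute to $Q_G$ an arbitrary linear combination of $\mathcal M$.
Its coefficients, the patch weights, and the weight of the second edge of each pair are linear coordinates on $\CC^E$.
Of these, $\binom{c+1}2$ are our parameters.
We prescribe the other $t$ coordinates as in the construction, with general constants for the second edges.
Each of these conditions either fixes a constant or is an entry of \eqref{e:Y}.
Clearing the determinants of the interior blocks of the patches turns them into polynomial equations of degree at most $n$.

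Together with $\Sigma=0$, they have $D$ non-degenerate solutions by Step~3.
These lie in the torus, by the choice of $X^*$ and of the second edges.
Proposition~\ref{p:corank} yields a $2$-connected graph $G^F$ with $(1+o(1))n$ edges.
By \eqref{e:n0} and \eqref{e:D},
\begin{equation}\label{e:final}
\log\nu(G^F)\ge\log D-2t\log n\ge\Big(\frac{J(J-2)}{2(J^2+9J+1)}-o(1)\Big)\,n\log n.
\end{equation}

\smallskip\noindent\emph{Step 6: regularity.}
The vertices of $G^F$ of degree different from $d$ have total degree $o(n)$.
Suppress the vertices of degree $2$, which preserves $\nu$ (see \cite[Lem.~7.4.(b)]{DPSW21}).
As long as there is a vertex of degree greater than $d$, split it into two adjacent vertices of degree at least $3$.
If $d=4$, the number of vertices of degree $3$ is then even, and we add a perfect matching on them.
These operations preserve $2$-connectivity and change the number of edges by $o(n)$.
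By Lemma~\ref{l:minor}.(a) they do not decrease $\nu$.

We obtain $d$-regular graphs satisfying \eqref{e:final}.
By \eqref{e:n0}, the ratio of their edge numbers for consecutive $q$ tends to $1$, so the estimate extends to all large bounds on the number of edges.
Finally, the fraction in \eqref{e:final} tends to $1/2$ as $J\to\infty$.
\end{proof}

\section{Intersection cohomology}\label{s:ih}

We bound intersection cohomology by the ordinary cohomology of an incidence variety defined by quadrics.
Write $h(-)$ for the total dimension of hypercohomology.

\begin{lem}\label{l:perv}
Let $K$ be a bounded constructible complex on $\AA^n$, and $\mathcal P$ a subquotient of the perverse sheaf ${}^p\!H^0(K)$.
For a general flag of affine subspaces $\AA^0\subseteq\dots\subseteq\AA^n$,
\[
h(\AA^n,\mathcal P)\le2\sum_{j=0}^nh(\AA^j,K).
\]
\end{lem}

\begin{proof}
For a perverse sheaf $\mathcal P'$ and a general hyperplane $\AA^{n-1}$, the complex $\mathcal P'\vert_{\AA^{n-1}}[-1]$ is perverse and $H^i(\AA^n,\AA^{n-1};\mathcal P')=0$ for $i\ne0$ (see \cite[Lem.~3.3]{Bei87} and \cite[\S5.1]{dCM10}).
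Choose the hyperplane to work for all composition factors of all ${}^p\!H^i(K)$.
On extensions of these, relative $H^0$ and shifted restriction are exact functors.
The first gives
\[
h(\AA^n,\AA^{n-1};\mathcal P)\le h(\AA^n,\AA^{n-1};K)\le h(\AA^n,K)+h(\AA^{n-1},K).
\]
By the second, the same applies to each step of the flag.
Sum these inequalities and use the long exact sequences of the pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ih}]
The intersection cohomology of the affine cone $\widehat X\subseteq V$ over $X_W$ is the primitive part of $\IH^*(X_W)$.
By the hard Lefschetz theorem,
\begin{equation}\label{e:cone}
\dim\IH^*(\widehat X)\le\dim\IH^*(X_W)\le n\dim\IH^*(\widehat X).
\end{equation}
Consider the proper map
\[
\pi\colon\{(x,[w])\in V\times\PP^{r-1}\mid PxP^tw=0\}\to V.
\]
The polynomial $\psi_W$ is multi-affine, hence reduced, and $PxP^t$ has corank $1$ at smooth points of $\widehat X$.
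So $\pi$ is an isomorphism over a dense open subset of its image $\widehat X$.
The intersection complex of each of the at most $n$ components of $\widehat X$ is therefore a composition factor of ${}^p\!H^0(R\pi_*\QQ[n-1])$.
By Lemma~\ref{l:perv} and proper base change,
\[
\dim\IH^*(\widehat X)\le2n\sum_{j=0}^nb(\pi^{-1}\AA^j).
\]
Normalizing $\Vert w\Vert=1$ gives a circle bundle over $\pi^{-1}\AA^j$, defined in $\mathbb R^{4n}$ by equations of degree at most $2$.
Its Betti numbers sum to at most $2\cdot3^{4n-1}$ (see \cite[Thm.~2]{Mil64}).
By the Gysin sequence, this also bounds each of the $O(n)$ Betti numbers of $\pi^{-1}\AA^j$.
The first claim follows.

The polynomial $\psi_{C_n}$ is the elementary symmetric polynomial of degree $n-1$.
For its cone, the odd intersection cohomology vanishes and (see \cite[\S1, Thm.~1.2]{PWY16})
\[
\dim\IH^{2i}(\widehat X)=\frac1{i+1}\binom{n-i-2}i\binom ni.
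\]
Thus $I\chi(X_{C_n})=\dim\IH^*(X_{C_n})$, and the second claim follows from \eqref{e:cone} with $i=\lfloor n/2\rfloor-1$.
\end{proof}

\section*{Conclusion}

The correct replacement for the bound in Aluffi's Conjecture is $\sqrt{n!}$, up to a factor $n^{o(n)}$.
This places graph hypersurfaces strictly below the volume bound for general polynomials, and far above their own intersection cohomology.

We have not determined the second order term, and do not know whether the maximum is $\sqrt{n!}\cdot e^{O(n)}$ from below as well.
Our extremal graphs are specially built, and the construction makes free use of crossing edges.
It remains open whether planar graphs can have superexponential Euler characteristic, and whether a random regular graph reaches the maximal rate.

\end{document}
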